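# Optimal Confidence Intervals for Randomized Experiments and Weighted Sampling via a Mutual Information Rate Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order, the smallest width of a confidence interval (CI) for the average treatment effect in a finite population with bounded outcomes. The weighted mean under without replacement (WoR) sampling is a special case. The answer is the inverse of a rate function, namely the least mutual information between the assignment and the potential outcomes that reconciles the data with a given effect. We first prove a lower bound for all valid CIs and all designs with a given limiting allocation, including adaptive designs. We then construct a CI for stratified designs that is valid for every finite population and attains this bound, with leading constant one, from fixed to exponentially small error levels $\alpha$. When $\log(1/\alpha)=o(N)$, the optimal width is governed by the comonotone variance bound of Aronow, Green and Lee, and we also identify the optimum over all designs. The construction rests on a Bernstein inequality for stratified WoR sampling that has the exact variance and the Gaussian quantile.

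## 1 Introduction

Consider $N$ units. Unit $i$ has a known covariate $v_i\in\mathcal V$ and two unknown outcomes $y_i(a)\in\Sigma_a(v_i)\subset[0,1]$, for $a\in\{0,1\}$. A randomized design assigns an arm $A_i\in\{0,1\}$ to each unit and reveals $Y_i=y_i(A_i)$. The target is
$$\tau_N=\frac1N\sum_{i=1}^N\big(y_i(1)-y_i(0)\big).$$
An interval $C_N$ computed from the data is *valid at level $1-\alpha$* if $\mathbb P(\tau_N\in C_N)\ge1-\alpha$ for every fixed population.

With $\Sigma_0=\{0\}$ and no covariates, this is WoR estimation of a population mean. With $\Sigma_0=\{0\}$ and $\Sigma_1(v)=[0,w(v)]$, it is the weighted problem that arises in financial audits. With general alphabets, it is the model of Neyman (1923) for randomized experiments.

For uniform WoR sampling from a finite alphabet, and superpolynomially small $\alpha$, Shekhar and Ramdas (2026) showed that an inverse large deviation rate function describes the best width up to constants. They listed weighted and time-uniform sampling among their open directions. Experiments add a further difficulty. The randomization distribution depends on how $y_i(1)$ is paired with $y_i(0)$, and no unit ever reveals both.

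We treat these problems together. Let $z$ be the upper $\alpha/2$ quantile of the standard normal law. The optimal CI is, to first order, the set of effects obtainable by filling in the missing outcomes so that the assignment and the outcome pair have conditional mutual information at most $z^2/(2N)$.

## 2 Preliminaries

We take $\mathcal V$ to be a compact metric space, and the sets $\{(v,y):y\in\Sigma_a(v)\}$ to be closed. A *design* visits every unit once. At each step it chooses a new unit and its arm, using all the covariates, the outcomes seen so far, and auxiliary randomness. This covers complete randomization, matching, rerandomization and response-adaptive sampling. In a survey, unsampled units receive arm $0$.

Validity is always required for every fixed population. To compare widths, we draw the population at random.

**Assumption 2.1.** The units $(V_i,y_i(1),y_i(0))$ are i.i.d. Given $V_i=v$, the outcome $y_i(a)$ has a law $P_{v,a}$ that is weakly continuous in $v$, with distribution function $F_{v,a}$ and variance $\sigma_a^2(v)$. A continuous function $\pi:\mathcal V\to(0,1)$ is fixed, and the number $\sigma_*$ in (1) below is positive.

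Write $\bar\pi=1-\pi$ and $\tau=\mathbb E[y_1(1)-y_1(0)]$. Let $P$ be the law of $(V,A,Y)$ when $A\mid V\sim\mathrm{Bernoulli}(\pi(V))$ and $Y\mid V,A\sim P_{V,A}$. A sequence of designs *has allocation $\pi$* if
$$\frac1N\sum_i(A_i-\pi(V_i))f(V_i)\to0$$
in probability for every bounded measurable $f$.

For $U$ uniform on $[0,1]$, define
$$\Gamma(p,F_1,F_0)=p(1-p)\operatorname{Var}\left(\frac{F_1^{-1}(U)}{p}+\frac{F_0^{-1}(U)}{1-p}\right),\qquad \sigma_*^2=\mathbb E\,\Gamma(\pi(V),F_{V,1},F_{V,0}).\tag{1}$$
The *comonotone* coupling $(F_1^{-1}(U),F_0^{-1}(U))$ maximizes this variance among all couplings of $F_1$ and $F_0$. For $p$ bounded away from $0$ and $1$, the function $\Gamma$ is Lipschitz in $p$ and in the $L^1$ distance between distribution functions.

Throughout, $\bar\Phi=1-\Phi$ is the normal tail, $\limsup\alpha_N<1$, and
$$2\bar\Phi(z_N)=\alpha_N,\qquad u_N=\frac{z_N^2}{2N}.$$

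**Prior Work.** For uniform WoR sampling, Bardenet and Maillard (2015) gave empirical Bernstein CIs, and Martinez-Taboada and Ramdas (2026) gave valid CIs that attain the central limit width. For i.i.d. data, Ming et al. (2026) proved that Gaffke's CI is efficient in the Gaussian, moderate and large deviation regimes. Weighted sampling was studied by Bertail and Clémençon (2016) and Shekhar et al. (2023). The classical lower bound of Godambe and Joshi (1965) concerns the variance of unbiased estimators.

For experiments, Robins (1988) and Aronow, Green and Lee (2014) derived the variance bound $\Gamma$ and the resulting asymptotic Wald intervals. See also Imbens and Menzel (2021), and Wang et al. (2020) for covariates. These results bound the variance of particular estimators. They do not give finite-sample coverage or a lower bound for arbitrary CIs. Finite-sample CIs are known for binary outcomes (Rigdon and Hudgens, 2015) and, at the optimal rate, for bounded outcomes (Sandoval et al., 2026). The efficiency bounds of Hahn (1998) and Armstrong (2022) concern the superpopulation effect $\tau$, and are in general too large for $\tau_N$.

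**Overview of Our Results.** We address the following question.

> How short can a CI for $\tau_N$ be, if its validity rests on the randomization alone?

Theorem 3.4 gives a lower bound $W_N$ in terms of the rate function. Theorems 3.8 and 3.10 give a valid CI of width at most $(1+o_P(1))W_N$. When $u_N\to0$,
$$W_N\sim 2z_N\sigma_*/\sqrt N.$$
Corollary 3.11 optimizes over all designs, and Corollary 3.12 gives a time-uniform version for surveys.

## 3 Main Results

**Definition 3.1.** A *completion* of a law $P$ of $(V,A,Y)$ is a law $R$ of $(V,A,y(1),y(0))$ such that $y(a)\in\Sigma_a(V)$ and $(V,A,y(A))\sim P$. Put
$$m(R)=\mathbb E_R[y(1)-y(0)],\qquad I(R)=I_R\big(A;\,y(1),y(0)\mid V\big),$$
where $I_R$ is conditional mutual information. The rate function is $J(P,m)=\inf\{I(R):m(R)=m\}$. Its inverses are
$$g_+(u)=\sup\{m(R):I(R)\le u\},\qquad g_-(u)=\inf\{m(R):I(R)\le u\}.$$
We write $W_N=g_+(u_N)-g_-(u_N)$.

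**Remark 3.2.** All completions share the law of $(V,A)$, so $I$ is convex on them. Hence $g_+$ and $-g_-$ are concave and nondecreasing. They are constant for $u\ge\log2$, and $g_\pm(0)=\tau$. For uniform sampling of $n$ units, $NJ$ equals $n$ times the rate function of Shekhar and Ramdas (2026). Related divergence constraints appear in sensitivity analysis (Jin, Ren and Zhou, 2022).

**Proposition 3.3.** *Under Assumption 2.1, $g_\pm(u)=\tau\pm(1+o(1))\,\sigma_*\sqrt{2u}$ as $u\downarrow0$.*

The proof is in Appendix B.

### 3.1 Lower Bound for Arbitrary Designs

A *score* is a bounded function $s(v,a,y)$ with mean zero under each $P_{v,a}$. Given a score, $\mathbb E_h$ denotes expectation when $P_{v,a}$ is replaced by $(1+hs/\sqrt N)P_{v,a}$.

**Theorem 3.4 (Width lower bound).** *Suppose Assumption 2.1 holds, the designs have allocation $\pi$, and $C_N$ is valid at level $1-\alpha_N$. Let $\varepsilon>0$.*

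*(a) If $\alpha_N\to0$, then with probability tending to one,*
$$C_N\supset\big[g_-(u_N)+\varepsilon W_N,\ g_+(u_N)-\varepsilon W_N\big].$$

*(b) If $\alpha_N\to\alpha\in(0,1)$, there are a score $s$ and an $H<\infty$ such that*
$$\liminf_N\ \sup_{|h|\le H}\ \mathbb E_h|C_N|/W_N\ge1-\varepsilon.$$

*When $u_N\to0$, the allocation assumption in both parts can be weakened to*
$$\frac1N\sum_i(A_i-\pi(V_i))\gamma(V_i)\le o_P(1),\qquad \gamma=\frac{\sigma_1^2}{\pi^2}-\frac{\sigma_0^2}{\bar\pi^2}.\tag{2}$$

*Proof outline.* A completion $R$ describes a world in which outcome pairs are drawn after the arms are chosen. The observed data have their usual law in that world, but $\tau_N\approx m(R)$. Its likelihood ratio against a properly randomized world is about $e^{NI(R)}$, because the design probabilities cancel. So a valid CI must reach $m(R)$ whenever $NI(R)$ is sufficiently below $\log(1/\alpha_N)$. For (b), we place a diffuse prior on $h$ and bound the posterior variance of $\tau_N$ from below. The details are in Appendix C.

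**Remark 3.5.** The local supremum in (b) is the usual protection against superefficiency at a fixed level. Part (a) does not need it, however slowly $\alpha_N$ decays.

### 3.2 Proposed CI

A *stratified design* partitions the units into $K$ strata using only the covariates. Independently in each stratum $k$, of size $N_k$, it assigns arm $1$ to a uniform WoR sample of $n_k\in\{1,\dots,N_k-1\}$ units. To attain the bound at fixed $\alpha$, we need a tail inequality with the Gaussian quantile in place of $\sqrt{2\log(1/\alpha)}$.

**Theorem 3.6.** *Let $x_1,\dots,x_N\in[0,1]$, and let $S=\sum_iA_ix_i$ under any stratified design. For all $z\ge0$,*
$$\mathbb P\left(S-\mathbb ES\ge z\sqrt{\operatorname{Var}S}+\frac{z^2}{6}+\frac52\right)\le\bar\Phi(z).$$

The constants do not depend on the strata or on the sampling fractions. The proof, in Appendix D, compares derivatives along an exponential family, an idea used for classical families by Zubkov and Serov (2013) and Harremoës (2016). The new step is a bound for the dependent tilted design. Ye and Austern (2025) obtained computable Gaussian approximations for WoR sums by a different method.

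**Definition 3.7.** Put $p_k=n_k/N_k$, $b=\max_k\{p_k(1-p_k)\}^{-1}$ and $\delta=\alpha/(2N)$. Define $\tilde z$ by $2\bar\Phi(\tilde z)=\alpha-2\delta$. Let $\widehat F_{k,a}$ and $\bar Y_{k,a}$ be the empirical distribution function and mean of the outcomes observed in arm $a$ of stratum $k$. Set
$$\hat\tau=\sum_k\frac{N_k}{N}(\bar Y_{k,1}-\bar Y_{k,0}),\qquad \widehat S^2=\sum_k\frac{N_k^2}{N_k-1}\Gamma(p_k,\widehat F_{k,1},\widehat F_{k,0}),$$
$$C^{\mathrm{G}}=\left[\hat\tau\pm\frac1N\left\{\tilde z\widehat S+b\left(4\tilde z\sqrt{\log(3^K/\delta)}+\frac{\tilde z^2}{6}+\frac52\right)\right\}\right].$$

Next, round outcomes down to multiples of $1/G$, where $G=\lceil N^{1/8}\rceil$. Let $\widehat P$ be the empirical law of (stratum, arm, rounded outcome). Give each stratum and arm the union of the rounded alphabets of its units, and let $\hat g_\pm$ be the inverse rate functions of $\widehat P$. Set
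$$c_N=\log\frac1\delta+K\big((G+1)^2+1\big)\log(N+1),$$
$$C^{\mathrm{R}}=\left[\hat g_-\Big(\frac{c_N}N\Big)-\frac1G,\ \hat g_+\Big(\frac{c_N}N\Big)+\frac1G\right].$$
The proposed CI is $C_N^*=C^{\mathrm G}\cap C^{\mathrm R}$.

Computing $C^{\mathrm G}$ requires only sorting. Each endpoint of $C^{\mathrm R}$ is a convex program in $O(KG^2)$ variables.

**Theorem 3.8.** *For every population, every stratified design and every $\alpha\in(0,1)$, we have $\mathbb P(\tau_N\in C_N^*)\ge1-\alpha$.*

The proof is in Appendix E. For optimality, the strata must resolve the covariates.

**Assumption 3.9.** We have $K\le\sqrt N$, and $b$ is bounded by a constant. Writing $k(i)$ for the stratum of unit $i$,
$$\frac1N\sum_i\Big(\operatorname{diam}k(i)+|p_{k(i)}-\pi(V_i)|\Big)\to0\quad\text{in probability},$$
where the diameter is that of the covariates in the stratum.

Such designs are obtained by cutting $\mathcal V$ into small cells and pooling $o(N)$ leftover units. They have allocation $\pi$, since $N^{-1}\sum_i(A_i-p_{k(i)})f(V_i)$ has mean zero and variance $O(1/N)$.

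**Theorem 3.10.** *Under Assumptions 2.1 and 3.9, for every sequence $\alpha_N$ with $\limsup\alpha_N<1$,*
$$|C_N^*|\le(1+o_P(1))\,W_N.$$
*If $u_N\to0$, this holds for $C^{\mathrm G}$ alone, and $\sup_{|h|\le H}\mathbb E_h|C^{\mathrm G}|/W_N\to1$ for every score and every $H$.*

The proof is in Appendix F. Thus $C_N^*$ attains both parts of Theorem 3.4. Expanding (1) gives
$$\sigma_*^2=\mathbb E\left[\frac{\sigma_1^2}{\pi}+\frac{\sigma_0^2}{\bar\pi}\right]-\mathbb E\operatorname{Var}\big(F_{V,1}^{-1}(U)-F_{V,0}^{-1}(U)\mid V\big).$$
The first term is the limiting variance used by Neyman's stratified interval. So at fixed $\alpha$ our finite-sample CI is asymptotically shorter than Neyman's, unless the two conditional outcome laws are almost surely translates of each other.

### 3.3 Optimal Designs and Time-Uniform CIs

Condition (2) lets us drop the assumption that a competing design has any limiting allocation.

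**Corollary 3.11.** *Let $\log(1/\alpha_N)=o(N)$, and suppose Assumption 2.1 holds with $\pi$ as specified below.*

*(a) (Experiments.) Let $\pi=\sigma_1/(\sigma_1+\sigma_0)$. The conclusions of Theorem 3.4 hold for every sequence of designs, with*
$$\sigma_*^2=2\,\mathbb E\Big[\sigma_1(V)\sigma_0(V)+\operatorname{Cov}\big(F_{V,1}^{-1}(U),F_{V,0}^{-1}(U)\mid V\big)\Big].$$

*(b) (Weighted surveys.) Let $\Sigma_0=\{0\}$ and $\pi=\beta\sigma_1/\mathbb E\sigma_1(V)$. The conclusions hold for every sequence of designs that sample at most $\beta N+o_P(N)$ units, with*
$$\sigma_*^2=\beta^{-1}\big(\mathbb E\sigma_1(V)\big)^2-\mathbb E\sigma_1^2(V).$$

*In both cases, $C_N^*$ attains the bound under a design satisfying Assumption 3.9.*

*Proof.* In (a), $\gamma=0$. In (b), $\gamma$ is a positive constant and $\mathbb E\pi(V)=\beta$. So (2) holds in both cases. Attainment is Theorem 3.10. ∎

These allocations depend on the conditional variances. In an audit with outcomes $w(V)x$ and constant $\operatorname{Var}(x\mid V)$, the allocation in (b) is proportional to the known weights.

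**Corollary 3.12.** *Let $\Sigma_0=\{0\}$. Sample each stratum in an independent uniform order, and interleave the strata by any adaptive rule. With probability at least $1-\alpha_N$, the intervals $C_N^*$ with error level $\alpha_N/N^K$ cover $\tau_N$ at all times when $1\le n_k<N_k$ for every $k$. If $K\log N=o(\log(1/\alpha_N))$, the width bound $(1+o_P(1))W_N$ still holds, under Assumptions 2.1 and 3.9, at sample sizes determined by the covariates.*

*Proof.* Take a union bound over the at most $N^K$ vectors $(n_k)$. The change of level multiplies $u_N$ by $1+o(1)$. By concavity, it does the same to $W_N$. ∎

## 4 Conclusion

One rate function gives the optimal CI width for weighted surveys and for two-arm experiments, and this width is attainable with coverage for every finite population. The optimality statements are first order and use randomly drawn populations. We have not optimized the constants in the remainder of $C^{\mathrm G}$. Experiments with more than two arms, and sharp time-uniform bounds at fixed $\alpha$, are not covered here.

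## A Additional Background

We write $e_j$ for the elementary symmetric polynomials and $\mathrm{kl}$ for binary relative entropy.

**Fact A.1 (from Newton's inequalities).** For $w\in(0,\infty)^M$, the ratio $j\,e_j(w)/e_{j-1}(w)$ is nonincreasing in $j=1,\dots,M+1$.

**Fact A.2 (Nevanlinna; Donoghue, 1974, Ch. II).** Let $f$ be analytic on $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$, with $\operatorname{Im}f\ge0$ on the upper half-plane. Then $f'(\zeta)=c+\int_{[0,\infty)}(\zeta+t)^{-2}\,d\nu(t)$ for some $c\ge0$ and some positive measure $\nu$.

**Fact A.3 (Hoeffding, 1963, Theorems 1 and 4).** Let $\hat p$ be the mean of a uniform WoR sample of size $n$ from a binary population with mean $p$. Then $\mathbb P(n\,\mathrm{kl}(\hat p\|p)\ge t)\le2e^{-t}$.

**Fact A.4 (Goldstein, 2010).** A sum of independent centered variables, each bounded in absolute value by $c$, is within Wasserstein-1 distance $c$ of the centered normal law with the same variance.

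We also use the following without further comment. Center a function of each unit at its conditional mean given $(V_i,A_i)$. In the order in which the design visits the units, these terms are martingale differences. If their conditional second moments are bounded, their average is $O_P(N^{-1/2})$.

## B Proof of Proposition 3.3 (Local Form of the Rate Function)

**Step 1: A family of completions.** Fix $\varepsilon\in(0,1/2)$. Let $Q_v$ be the mixture that gives weight $1-\varepsilon$ to the comonotone coupling of $P_{v,1}$ and $P_{v,0}$, and weight $\varepsilon$ to their product. Write $\mathbb E_v$ for expectation under $Q_v$, and set
$$\Delta=y(1)-y(0),\quad \tilde y(a)=y(a)-\mathbb E_vy(a),\quad \xi=\frac{\tilde y(1)}{\pi}+\frac{\tilde y(0)}{\bar\pi},\quad \zeta_a=(a-\pi)\xi.$$
Put $\omega(v)=\pi\bar\pi\,\mathbb E_v\xi^2$ and $\bar\omega=\mathbb E\omega(V)$, so that $\bar\omega\ge(1-\varepsilon)\sigma_*^2$. Define the score $s(v,a,y)=\mathbb E_v[\zeta_a\mid y(a)=y]$ and the measures
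$$Q_v^\theta=Q_v+\theta\big[s(v,1,y(1))+s(v,0,y(0))\big]\,P_{v,1}\otimes P_{v,0},\qquad R_{v,a}^\theta=Q_v^\theta-\theta\zeta_aQ_v.$$
They have total mass one and densities $1+O(\theta)$ with respect to $Q_v$, uniformly in $v$. So they are probability measures for small $|\theta|$.

The $y(a)$-marginal of $Q_v^\theta$ is $(1+\theta s)P_{v,a}$, and that of $R^\theta_{v,a}$ is exactly $P_{v,a}$. Thus the kernels $R_{v,a}^\theta$ define a completion $R^\theta$ of $P$. Moreover, $\pi R^\theta_{v,1}+\bar\pi R^\theta_{v,0}=Q_v^\theta$. Direct calculation gives
$$\int\Delta\,dQ_v^\theta=\mathbb E_v\Delta+\theta\,\mathbb E_v\big[\xi\,(\bar\pi y(1)+\pi y(0))\big]=\mathbb E_v\Delta+\theta\omega(v),\tag{3}$$
$$\int\Delta\,dR^\theta_{v,a}=\mathbb E_v\Delta+\theta\,t(v,a),\qquad \mathrm{KL}(R_{v,a}^\theta\|Q_v^\theta)=\tfrac12\theta^2d(v,a)+O(|\theta|^3),\tag{4}$$
where $t=\omega-\mathbb E_v[\zeta_a\Delta]$ and $d=\mathbb E_v\zeta_a^2$.

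Hence $m(R^\theta)=\tau+\theta\bar\omega$ and $I(R^\theta)=\theta^2\bar\omega/2+O(|\theta|^3)$. Since $\varepsilon$ is arbitrary, $|g_\pm(u)-\tau|\ge(1-o(1))\sigma_*\sqrt{2u}$.

We record one more identity for Appendix C. The variable $\zeta_a+\Delta-\mathbb E_v\Delta$ equals $\tilde y(1)/\pi$ if $a=1$ and $-\tilde y(0)/\bar\pi$ if $a=0$. Its second moment is
$$\frac{\sigma_1^2}{\pi}+\frac{\sigma_0^2}{\bar\pi}+(a-\pi)\gamma=\omega+\operatorname{Var}_v\Delta+(a-\pi)\gamma.$$
Expanding the square shows that this moment also equals $d+2\mathbb E_v[\zeta_a\Delta]+\operatorname{Var}_v\Delta$. Therefore
$$2t(v,a)-d(v,a)=\omega(v)-(a-\pi(v))\gamma(v).\tag{5}$$

**Step 2: The converse.** Let $R$ be any completion with $I(R)\le u$. Put $\pi'=R(A=1\mid V,y(1),y(0))$, so that $I(R)=\mathbb E_R\,\mathrm{kl}(\pi'\|\pi)$. Define $\xi$ as above, but centered given $V$ under $R$. Then
$$\tau-m(R)=\mathbb E_R[(A-\pi)\xi]=\mathbb E_R[(\pi'-\pi)\xi].$$
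For $|\lambda|\le1$, the variational formula for relative entropy gives
$$\lambda(\pi'-\pi)\xi\le\mathrm{kl}(\pi'\|\pi)+\tfrac12\lambda^2\pi\bar\pi\xi^2+O(|\lambda|^3).$$
By Pinsker's inequality, the law of $y(a)$ given $V$ under $R$ is within average total variation $O(\sqrt u)$ of $P_{V,a}$. The maximality and Lipschitz properties of $\Gamma$ then give $\mathbb E_R[\pi\bar\pi\xi^2]\le\sigma_*^2+O(\sqrt u)$. Taking $\lambda=\pm\sqrt{2u}/\sigma_*$ yields
$$|m(R)-\tau|\le\sigma_*\sqrt{2u}+O(u).\qquad∎$$

## C Proof of Theorem 3.4 (Lower Bound on any CI Width)

**Step 1: Change of measure.** Let $R$ be a completion, let $R_{v,a}$ be its conditional law of the outcome pair, and put $\bar R_v=\pi R_{v,1}+\bar\pi R_{v,0}$. Consider two ways of running the design on i.i.d. covariates.

- Under $\mathbf Q$, all outcome pairs are drawn in advance from $\bar R_{V_i}$. Validity gives $\mathbf Q(\tau_N\notin C_N)\le\alpha_N\le e^{-z_N^2/2}$.
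- Under $\mathbf P$, the pair of unit $i$ is drawn from $R_{V_i,A_i}$ after its arm is chosen. The observed data then have exactly their law under Assumption 2.1.

The design uses only observed quantities, so its factors cancel in the likelihood ratio:
$$L=\frac{d\mathbf P}{d\mathbf Q}=\prod_i\frac{dR_{V_i,A_i}}{d\bar R_{V_i}}\big(y_i(1),y_i(0)\big).$$
Consequently, for every $x$,
$$\mathbf P(\tau_N\notin C_N,\ \log L\le x)\le e^{x-z_N^2/2}.\tag{6}$$
For part (a), we may pass to subsequences and assume $u_N\to u\in[0,\infty]$. We treat the upper endpoint, as the lower one is symmetric.

**Step 2: Part (a) when $u>0$.** By Remark 3.2, $g_+$ is continuous on $(0,\infty]$. So we can choose $R$ with $I(R)<u$ and $m(R)$ arbitrarily close to $g_+(u)$.

The factors of $L$ are bounded above, so their logarithms have bounded conditional second moments under $\mathbf P$. The allocation assumption gives $N^{-1}\log L\to I(R)$ and $\tau_N\to m(R)$ in $\mathbf P$-probability. By (6), $\sup C_N\ge m(R)-o_P(1)$. This statement involves only observed data, so it also holds under Assumption 2.1. Since $W_N$ has a positive limit, the claim follows.

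**Step 3: Part (a) when $u=0$.** Use $R^\theta$ from Appendix B. Let $t_N$ and $d_N$ be the averages of $t(V_i,A_i)$ and $d(V_i,A_i)$. Both are functions of the data, and (2) and (5) give
$$2t_N-d_N\ge\bar\omega-o_P(1).\tag{7}$$
In particular, $t_N\ge\sqrt{\bar\omega d_N}-o_P(1)$.

Fix $c>0$ and take $\theta=cz_N/\sqrt N$. Each factor of $L$ is $1+O(\theta)$. Since $\theta\to0$ and $z_N\to\infty$, (4) gives, under $\mathbf P$,
$$\log L=\tfrac12c^2z_N^2d_N+o_P(z_N^2),\qquad \tau_N=\tau+\theta t_N+O_P(N^{-1/2}).$$
By (6), the following implication holds with probability tending to one:
$$c^2d_N\le1-\varepsilon\quad\Longrightarrow\quad\sup C_N\ge\tau+(ct_N-\varepsilon)z_N/\sqrt N.$$
It involves only observed data, so it holds under Assumption 2.1, simultaneously for any finite set of values of $c$.

The variable $d_N$ is bounded above, and it is bounded away from zero with probability tending to one. So a fixed finite set contains a $c$ with $1-2\varepsilon\le c^2d_N\le1-\varepsilon$. For that $c$, we have $ct_N\ge\sqrt{(1-2\varepsilon)\bar\omega}-o_P(1)$. Now let $\varepsilon\downarrow0$ and apply Proposition 3.3.

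**Step 4: Part (b).** We use a local likelihood expansion for adaptive designs, as in Armstrong (2022). Draw $h$ from $\mathcal N(0,M)$ conditioned on $|h|\le H=M^2$. Then draw the population from $Q_v^\theta$ with $\theta=h/\sqrt N$.

Write $O_i=(V_i,A_i,Y_i)$. The likelihood of the data relative to $h=0$ is
$$\prod_i(1+\theta s(O_i))=\exp\big(hX-\tfrac12h^2\iota_N+o(1)\big),\qquad X=\frac1{\sqrt N}\sum_is(O_i),\quad\iota_N=\frac1N\sum_is(O_i)^2,$$
uniformly in the data and in $|h|\le H$. Its second moment under $h=0$ is at most $(1+O(\theta^2))^N=O(1)$. By Cauchy–Schwarz, (7) therefore remains true under the prior mixture.

Up to $o(1)$ in total variation, the posterior of $h$ is the law
$$\mathcal N\left(\frac{X}{\iota_N+1/M},\ \frac1{\iota_N+1/M}\right)$$
conditioned on $[-M^2,M^2]$. The unconditioned law has variance at most $M$ and mean at most $M|X|$ in absolute value. Also, $\mathbb E|X|\le C(1+\sqrt M)$ with $C$ independent of $M$ and $N$. So removing the conditioning costs at most $\eta_M$ in expected total variation, where $\eta_M\to0$ as $M\to\infty$.

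Given the data and $h$, the missing outcomes are independent. The conditional mean of $\Delta$ given $O$ is $m_0(O)+\theta\dot m(O)+O(\theta^2)$ with $\dot m$ bounded. Its conditional variance is $\varrho(O)+O(\theta)$. Let $\kappa_N$ and $\varrho_N$ be the averages of $\dot m(O_i)$ and $\varrho(O_i)$. By Fact A.4, the conditional law of $\sqrt N\tau_N$ is within Wasserstein distance $o(1)$ of
$$\mathcal N\Big(N^{-1/2}\sum_im_0(O_i)+h\kappa_N,\ \varrho_N\Big).$$
Averaging over the normal law of $h$ gives a normal law with variance
$$\frac{\kappa_N^2}{\iota_N+1/M}+\varrho_N\ \ge\ 2\kappa_N-\iota_N+\varrho_N-\frac1M.\tag{8}$$

To evaluate the right side, fix $(v,a)$. Differentiating (3) gives $\mathbb E_v\dot m=\omega-\mathbb E_v[sm_0]$. Since $\zeta_a+\Delta$ is a function of $O$, we have $\zeta_a-s=-(\Delta-m_0)$. Hence
$$\mathbb E_v[2\dot m-s^2+\varrho]=2\omega-\mathbb E_v[2\zeta_a\Delta+\zeta_a^2]=2t-d.$$
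By (7), the variance in (8) is at least $\bar\omega-1/M-o_P(1)$.

For large $M$ this variance is bounded away from zero, so the approximation holds uniformly for probabilities of intervals. Validity and Jensen's inequality now give
$$1-\alpha\le2\Phi\left(\frac{\sqrt N\,\mathbb E|C_N|}{2\sqrt{\bar\omega-1/M}}\right)-1+\eta_M+o(1).$$
The expectation here is at most $\sup_{|h|\le H}\mathbb E_h|C_N|$. Take $\varepsilon$ small, then $M$ large, and apply Proposition 3.3. ∎

## D Proof of Theorem 3.6 (Bernstein Inequality with the Gaussian Quantile)

Assume $S$ is nonconstant. Let $\Lambda(\theta)=\log\mathbb Ee^{\theta S}$, and let $\mathbb P_\theta$ be the law tilted by $e^{\theta S}$. The strata remain independent under $\mathbb P_\theta$. Within a stratum, a sample $B$ of size $n$ has probability $w^B/e_n(w)$, where $w_i=e^{\theta x_i}$ and $w^B=\prod_{i\in B}w_i$. We call this a *weighted sample*, and write $x(B)=\sum_{i\in B}x_i$.

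**Lemma D.1.** *We have $|\Lambda'''|\le\Lambda''$ on $\mathbb R$.*

*Proof.* We pass from a zero-free region to a positive harmonic function, in the spirit of Michelen and Sahasrabudhe (2019). By additivity, it suffices to treat one stratum.

The Gauss–Lucas theorem, applied to $\prod_i(t+w_i)$, shows that $e_n(w)\ne0$ whenever the $w_i$ are nonzero with arguments in an interval of length less than $\pi$. So $\Lambda$ is analytic on $|\operatorname{Im}\theta|<\pi$.

Let $y=\operatorname{Im}\theta\in(0,\pi)$. For $u\in(0,1)$, let $f_u(\zeta)$ be $e_n(w)$ with $w_i$ multiplied by $\zeta$ whenever $x_i>u$. Since $x_i=\int_0^1\mathbf 1\{x_i>u\}\,du$,
$$\Lambda'(\theta)=\int_0^1\frac{f_u'(1)}{f_u(1)}\,du.$$
If $\arg\zeta=-\varphi\in(-\pi,0)$, the arguments of the modified weights lie in $[0,yu]\cup[yu-\varphi,y-\varphi]$. This set has diameter less than $\pi$. So every root $\zeta_j$ of $f_u$ has $\operatorname{Im}\zeta_j\ge0$, and $f_u'(1)/f_u(1)=\sum_j(1-\zeta_j)^{-1}$ has nonnegative imaginary part.

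Fact A.2, applied to $\Lambda'(\log\zeta)$, now gives for real $\theta$
$$\Lambda''(\theta)=ce^\theta+\int\frac{e^\theta}{(e^\theta+t)^2}\,d\nu(t).$$
Each term has logarithmic derivative in $[-1,1]$. ∎

**Lemma D.2.** *Let $L$ have a law $q$ with support $\{1,\dots,\ell\}$. Suppose $r(j)=j(j+1)q(j+1)/q(j)$ is nonincreasing on this set. Then $\operatorname{Var}L\le\mathbb EL/2$.*

*Proof.* Assume $\ell\ge2$. Tilting $q$ by $e^{tL}$ preserves the hypothesis. Let $m(t)$ and $v(t)=m'(t)$ be the tilted mean and variance, so that $v'$ is the third central moment. Then
$$v'+2(m-1)v-m(m-1)=\mathbb E[L(L-1)(L-1-m)]=\mathbb E[r(L)(L-m)]\le0.$$
So $f=v-m/2$ satisfies $f'\le-2(m-1)f-v/2$, and $f'<0$ at any zero of $f$. Since $f\to-1/2$ as $t\to-\infty$, the function $f$ never reaches zero. ∎

**Lemma D.3.** *For any threshold $r$, the function $F(\theta)=\mathbb P_\theta(S\ge r)$ satisfies $F''\ge(r-\Lambda'-\tfrac32)F'$.*

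*Proof.* First consider one stratum, and put $\mu=\Lambda'(\theta)$. For independent weighted samples $B$ and $B'$, we have $F'=\mathbb E_\theta[\mathbf 1\{x(B)\ge r\}(x(B)-x(B'))]$. When $B\ne B'$,
$$x(B)-x(B')=\frac1{|B\setminus B'|}\sum_{i\in B\setminus B',\ j\in B'\setminus B}(x_i-x_j).$$
Put $C=B\setminus\{i\}$ and $C'=B'\setminus\{j\}$, and combine the terms $(i,j)$ and $(j,i)$. This gives
$$F'=\sum_{\substack{i,j,C:\\x(C)+x_j<r\le x(C)+x_i}}(x_i-x_j)\frac{w_iw_jw^C}{e_n(w)^2}\sum_{C'}\frac{w^{C'}}{1+|C\setminus C'|},\tag{9}$$
where $C$ and $C'$ range over sets of size $n-1$ that avoid $i$ and $j$.

Fix $(i,j,C)$. Let $\widetilde{\mathbb E}$ refer to the law of $C'$ proportional to the summands of the inner sum. The corresponding term of (9) is positive, and its logarithmic derivative is
$$x_i+x_j+x(C)+\widetilde{\mathbb E}x(C')-2\mu\ \ge\ r-\mu+\big[x_j+\widetilde{\mathbb E}x(C')-\mu\big].$$
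We show that the bracket is at least $-3/2$.

Let $\mu_l$ be the mean total of a weighted sample of size $l$ from the units other than $i$ and $j$. The inclusion odds of a unit $a$ are $w_ae_{l-1}/e_l$, with the polynomials evaluated at the remaining weights. They increase with $l$ by Fact A.1. The inclusion probabilities sum to $l$, so
$$0\le\mu_l-\mu_{l-1}\le1.\tag{10}$$
Conditioning on whether $i$ and $j$ are sampled expresses $\mu$ as a convex combination of the feasible values among
$$\mu_n,\qquad x_i+\mu_{n-1},\qquad x_j+\mu_{n-1},\qquad x_i+x_j+\mu_{n-2}.$$
Hence $\mu\le x_j+\mu_{n-1}+1$.

Next let $L=1+|C\setminus C'|$, and let $D$ be the set of units outside $C\cup\{i,j\}$. Under $\widetilde{\mathbb E}$, the law of $L$ is
$$q(l)\propto e_{l-1}(1/w_C)\,e_{l-1}(w_D)/l.$$
By Fact A.1, it satisfies the hypothesis of Lemma D.2.

Given $L=l$, the set $C'$ consists of weighted samples of sizes $n-l$ from $C$ and $l-1$ from $D$. Applying (10) to these two sets shows that $\phi(l)=\widetilde{\mathbb E}[x(C')\mid L=l]$ is $1$-Lipschitz. Reweighting by $L$ turns $C'$ into an ordinary weighted sample. Therefore
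$$\mu_{n-1}-\widetilde{\mathbb E}x(C')=\frac{\widetilde{\operatorname{Cov}}(L,\phi(L))}{\widetilde{\mathbb E}L}\le\frac{\widetilde{\operatorname{Var}}\,L}{\widetilde{\mathbb E}L}\le\frac12.$$
This proves the bound on the bracket.

With several strata, $F'=\sum_k\operatorname{Cov}_\theta(S_k,\mathbf 1\{S\ge r\})$, where $S_k$ is the sample total in stratum $k$. Condition the $k$th term on $S-S_k=y$, and apply the above with threshold $r-y$. The factor $\mathbb P_\theta(S-S_k=y)$ adds $y-\mathbb E_\theta(S-S_k)$ to the logarithmic derivative. Every term therefore has logarithmic derivative at least $r-\Lambda'-3/2$. ∎

**Completing the proof.** Put $\sigma^2=\operatorname{Var}S$, $t=\mathbb ES+\sigma z+z^2/6$ and $r=t+5/2$. We may assume $r\le\max S$. Then there is a $\theta_0\ge0$ with $\Lambda'(\theta_0)=t$. With $\Lambda^*$ the convex conjugate of $\Lambda$, define
$$\psi(\theta)=\Lambda(\theta)-\theta t+\Lambda^*(t),\qquad\rho(\theta)=\operatorname{sign}(\theta-\theta_0)\sqrt{2\psi(\theta)}.$$
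The function $\rho$ is smooth with $\rho'>0$. Both $F$ and $\Phi(\rho)$ increase from $0$ to $1$.

Differentiating $\rho\rho'=\Lambda'-t$ gives, for $\theta\ne\theta_0$,
$$\frac{\rho''}{\rho'}=\frac{\Lambda''-\rho'^2}{\Lambda'-t}.$$
By Cauchy's mean value theorem, $\rho'^2=(\Lambda'-t)^2/(2\psi)=\Lambda''(\eta)$ for some $\eta$ between $\theta_0$ and $\theta$. Lemma D.1 gives $|\Lambda''(\theta)-\Lambda''(\eta)|\le|\Lambda'(\theta)-t|$. Hence $\rho''\le\rho'$, and Lemma D.3 yields
$$\frac{d}{d\theta}\log\frac{F'}{(\Phi(\rho))'}\ \ge\ \Big(r-\Lambda'-\frac32\Big)+(\Lambda'-t)-1=0.$$
So $F-\Phi(\rho)$ first decreases and then increases. It vanishes at $\pm\infty$, and is therefore nonpositive. At $\theta=0$, this reads
$$\mathbb P(S\ge r)\le\bar\Phi\big(\sqrt{2\Lambda^*(t)}\big).$$

Finally, Lemma D.1 gives, for $0\le\theta<3$,
$$\Lambda(\theta)-\theta\,\mathbb ES\le\sigma^2(e^\theta-1-\theta)\le\frac{\sigma^2\theta^2}{2(1-\theta/3)}.$$
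The standard inversion of this bound (Boucheron et al., 2013, §2.4) gives $\Lambda^*(t)\ge z^2/2$. ∎

## E Proof of Theorem 3.8 (Validity of Proposed CI)

**Step 1: Known variance.** Put $x_i=y_i(1)/p_{k(i)}+y_i(0)/(1-p_{k(i)})\in[0,b]$ and $S=\sum_iA_ix_i$. Then $N(\hat\tau-\tau_N)=S-\mathbb ES$. Apply Theorem 3.6 to $x_i/b$ and to $1-x_i/b$. Outside an event of probability at most $\alpha-2\delta$,
$$N|\hat\tau-\tau_N|\le\tilde z\sqrt{\operatorname{Var}S}+b\big(\tilde z^2/6+5/2\big).$$
Let $F_{k,a}$ be the distribution function of all $N_k$ values $y_i(a)$ in stratum $k$. The WoR variance formula and the maximality of $\Gamma$ give
$$\operatorname{Var}S\le S_*^2:=\sum_k\frac{N_k^2}{N_k-1}\Gamma(p_k,F_{k,1},F_{k,0}).$$

**Step 2: Estimating the variance.** Let $\mathcal M$ be the set of nondecreasing functions $f$ with $\mathbb Ef(U)=0$ and $\mathbb Ef(U)^2\le1$. Since $F^{-1}(U)=\int_0^1\mathbf 1\{U>F(y)\}\,dy$,
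$$\sqrt{\frac{\Gamma(p,F_1,F_0)}{p(1-p)}}=\sup_{f\in\mathcal M}\int_0^1\left[\frac1p\int_{F_1(y)}^1f+\frac1{1-p}\int_{F_0(y)}^1f\right]dy.$$
Monotonicity and the second moment bound imply $|f(t)|\le\{t(1-t)\}^{-1/2}$. Hence $|\int_t^{t'}f|\le2|\arcsin\sqrt t-\arcsin\sqrt{t'}|$. Define
$$D_{k,a}=\int_0^1\Big|\arcsin\sqrt{\widehat F_{k,a}(y)}-\arcsin\sqrt{F_{k,a}(y)}\Big|\,dy,\qquad T_k=n_kD_{k,1}^2+(N_k-n_k)D_{k,0}^2.$$

Write $p=p_k$ and $q=1-p$. Replacing each $F_{k,a}$ by $\widehat F_{k,a}$ changes $\sqrt\Gamma$ by at most $2\sqrt{pq}\,(D_{k,1}/p+D_{k,0}/q)$. By Cauchy–Schwarz, the square of this change, multiplied by $N_k^2/(N_k-1)$, is at most
$$\frac{4N_k}{N_k-1}\cdot\frac{1-3pq}{(pq)^2}\,T_k\le4b^2T_k.$$
Here we used $3pq\ge3(N_k-1)/N_k^2\ge1/N_k$. The triangle inequality now gives $S_*\le\widehat S+2b(\sum_kT_k)^{1/2}$.

If $\chi=\arcsin\sqrt t-\arcsin\sqrt{t'}$, Jensen's inequality gives $\mathrm{kl}(t\|t')\ge-2\log\cos\chi\ge\chi^2$. Integrating the tail bound of Fact A.3, and applying Jensen's inequality in $y$, gives $\mathbb E\exp(n_kD_{k,1}^2/2)\le3$. The same holds for arm $0$.

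By Cauchy–Schwarz, $\mathbb Ee^{T_k/4}\le3$. The strata are independent, so $\sum_kT_k\le4\log(3^K/\delta)$ with probability at least $1-\delta$. Together with Step 1, this shows $\mathbb P(\tau_N\notin C^{\mathrm G})\le\alpha-\delta$.

**Step 3: The rate function interval.** We count types, as in Shekhar and Ramdas (2026). Let $\widehat R$ be the empirical law of (stratum, arm, rounded outcome pair). It is a completion of $\widehat P$, and $|m(\widehat R)-\tau_N|\le1/G$.

In stratum $k$, suppose $N_{k,c}$ units have rounded pair $c$, and $n_{k,c}$ of them receive arm $1$. This table of counts has probability
$$\prod_k\frac{\prod_c\binom{N_{k,c}}{n_{k,c}}}{\binom{N_k}{n_k}}\le(N+1)^Ke^{-NI(\widehat R)},$$
by the entropy bounds for binomial coefficients. There are at most $(N+1)^{K(G+1)^2}$ tables. So $\mathbb P(NI(\widehat R)>c_N)\le\delta$, and hence $\mathbb P(\tau_N\notin C^{\mathrm R})\le\delta$. ∎

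## F Proof of Theorem 3.10 (Optimality of Proposed CI)

Passing to subsequences, assume $u_N\to u\in[0,\infty]$.

**Case $u=0$.** Given the covariates and assignments, the observed outcomes are independent with laws $P_{V_i,A_i}$. Suppose arm $a$ of stratum $k(i)$ contains $n$ units. Then the conditional mean of $\|\widehat F_{k(i),a}-F_{V_i,a}\|_1$ is at most $n^{-1/2}$ plus the $L^1$ modulus of continuity of $v\mapsto F_{v,a}$ at $\operatorname{diam}k(i)$. The average over $i$ is $O(\sqrt{K/N})+o_P(1)$. Since $\Gamma$ is bounded and Lipschitz,
$$\widehat S^2/N=\frac1N\sum_i\Gamma(\pi(V_i),F_{V_i,1},F_{V_i,0})+o_P(1)\to\sigma_*^2.$$

Moreover, $\tilde z/z_N\to1$, $z_N=o(\sqrt N)$ and $\log(3^K/\delta)=o(N)$. Hence $|C^{\mathrm G}|=(1+o_P(1))\,2z_N\sigma_*/\sqrt N$. By Proposition 3.3, this equals $(1+o_P(1))W_N$.

The ratio $|C^{\mathrm G}|/W_N$ is bounded by a constant. As in Appendix C, the likelihood ratios for $|h|\le H$ have uniformly bounded second moments. The statement about $\mathbb E_h$ follows by Cauchy–Schwarz.

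**Case $u>0$.** Here $c_N/N\to u$, and $W_N\to g_+(u)-g_-(u)>0$. Label each stratum by the covariate of one of its units. With this labelling, $\widehat P\to P$ weakly in probability. Pass to a subsequence along which this convergence, and that in Assumption 3.9, hold almost surely.

Let $R_N$ attain $\hat g_+(c_N/N)$, and let $R$ be any weak limit point of the relabelled laws. The alphabets have closed graphs, and the rounding error and average stratum diameter vanish. So $R$ is a completion of $P$.

Write $\mathsf H$ for entropy. Under $R_N$, the label $V$ is a function of the stratum. Hence
$$I(R_N)\ge\mathsf H_{R_N}(A\mid\text{stratum})-\mathsf H_{R_N}\big(A\mid V,y(1),y(0)\big).$$
The first term converges to $\mathsf H_P(A\mid V)$ by Assumption 3.9. The subtracted entropy is weakly upper semicontinuous, because mutual information is weakly lower semicontinuous. So $I(R)\le u$.

Since $m$ is weakly continuous, $\limsup\hat g_+(c_N/N)\le g_+(u)$. The same argument gives $\liminf\hat g_-(c_N/N)\ge g_-(u)$. Therefore $|C^{\mathrm R}|\le(1+o_P(1))W_N$. ∎
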